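\documentclass[aps,pra,twocolumn,10pt]{revtex4-1}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Exact efficiency limit for coexisting three-wave mixing and four-wave mixing in superconducting circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two frequency-mixing processes that share one probe compete with each other, with absorption, and with unwanted sidebands. Here we determine how efficient forward three-wave mixing (TWM) and four-wave mixing (FWM) can be together in a medium of cyclic three-level artificial atoms, allowing arbitrary periodic pumps and retaining every sideband. For slowly beating pumps we characterize the attainable pairs of efficiencies at every length. For any fixed beat frequency we find the least loss of a long medium. With equal optical depths $\alpha$ on the two transitions, it is $[\pi^2+2\,\mathrm{Li}_2(r)]/\alpha$, where $r$ is the FWM share of the output and $\mathrm{Li}_2$ is the dilogarithm. Both limits are approached by shaping the pump alone. For the atomic parameters with which a total efficiency of 85\% was previously predicted, an explicit design gives 92.9\% at a comparable length and more than 99\% in a longer medium.
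\end{abstract}

\maketitle

Resonant frequency mixing transfers weak light between frequencies, but the transitions that supply the nonlinearity also absorb the light~\cite{Fleischhauer}. For a single output this conflict has been studied in detail. For example, conversion in a diamond-type ensemble was optimized over uniform pumps~\cite{Jen}, spatially modulated controls were used to improve forward four-wave mixing (FWM)~\cite{Lee,Juo}, and an efficiency of 91.2\% was measured for backward FWM~\cite{Cheng}. The closest earlier bound is due to Stefanatos \emph{et al.}~\cite{Stefanatos}. For a resonant forward double-$\Lambda$ medium with static controls, one signal and equal optical depths $\alpha$, they found the maximum efficiency, which behaves as $1-\pi^2/\alpha$ for $\alpha\gg1$. Coexisting mixing processes have also been observed in atoms~\cite{Zhang}. To our knowledge, no corresponding optimum is known for them.

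Superconducting artificial atoms offer a simple setting for this question. Their three lowest levels can form a cyclic $\triangle$-type system~\cite{Liu05}, in which three-wave mixing (TWM) was predicted~\cite{Liu14,Zhao} and observed~\cite{Honigl}. Liang, Qiu, Li and Xiong~\cite{Liang} proposed driving TWM and FWM simultaneously in such a medium and predicted efficiencies of 40\% and 45\%. Their calculation uses uniform pumps, expands in the weaker pump, and keeps three waves. It also takes both pumps to be resonant, so that the FWM signal has the frequency of the probe. Separating these two waves spectrally requires pumps of different frequencies, and the medium then generates an infinite ladder of sidebands.

Here we optimize simultaneous TWM and FWM with all of these sidebands included. There are four results. First, for slowly beating pumps we find the attainable pairs of efficiencies at every length [Eq.~(\ref{frontier})]. Second, at any fixed beat frequency the total efficiency can approach unity with any division between the signals, and we find the exact leading loss [Eqs.~(\ref{law}) and (\ref{dilog})]. Third, these limits hold even if the atomic levels are modulated at will, yet the pump alone suffices to approach them. Fourth, an explicit design improves on the efficiencies of Ref.~\cite{Liang} and comes close to a ceiling valid for every control. Our upper bounds follow the idea of constraining a design problem by local conservation laws~\cite{Kuang,ZhangK}. Limits set by optical depth alone are also familiar from photon storage~\cite{Gorshkov}.

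Consider a line of length $L$ loaded uniformly with atoms that have a ground state $|1\rangle$ and excited states $|2\rangle$ and $|3\rangle$. A weak probe of frequency $\omega_p$ enters at $z=0$ and couples to $|1\rangle\leftrightarrow|2\rangle$. Pumps at $\omega_c$ and $\omega_d=\omega_c-\delta$, with $\delta>0$, act on $|2\rangle\leftrightarrow|3\rangle$. They produce a TWM line at $\omega_t=\omega_p+\omega_c$ and an FWM line at $\omega_f=\omega_p+\delta$. We allow a general pump envelope $\Omega(z,t)$, of which $\Omega_c+\Omega_de^{i\delta t}$ is the simplest example, and general detunings $\Delta_{2,3}(z,t)$ of the excited levels. These controls are bounded and periodic in $t$, and their period may be any multiple of $2\pi/\delta$.

Let $A$ and $B$ be the total Rabi frequencies on $|1\rangle\leftrightarrow|2\rangle$ and $|1\rangle\leftrightarrow|3\rangle$, in frames rotating at $\omega_p$ and $\omega_t$, divided by $\sqrt{2\kappa_{12}}$ and $\sqrt{2\kappa_{13}}$. The $\kappa_{ij}$ are the propagation constants of Ref.~\cite{Liang}, so $|A|^2$ and $|B|^2$ measure photon fluxes. Both fields travel forward with the same velocity, and $t$ is the retarded time. Put $E=(A,B)^T$ and $P=(\rho_{21},\rho_{31})^T$. To first order in the probe and to all orders in the pumps, the Maxwell--Bloch equations are
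\begin{subequations}\label{MB}
\begin{align}
\partial_zE&=iGP,\label{MBa}\\
\partial_tP&=-(\Gamma+iH)P+iGE,\label{MBb}
\end{align}
\end{subequations}
where
\begin{equation}
H=\begin{pmatrix}\Delta_2&-\Omega^*/2\\-\Omega/2&\Delta_3\end{pmatrix},
\end{equation}
$G=\mathrm{diag}(\sqrt{\kappa_{12}/2},\sqrt{\kappa_{13}/2})$, and $\Gamma=\mathrm{diag}(\tau_{21},\tau_{31})$ contains the positive coherence decay rates. By linearity we take $E(0,t)=n_0\equiv(1,0)^T$. Equation~(\ref{MBb}) defines a bounded map $E\mapsto P$ on periodic square-integrable functions, so there is a unique periodic solution. With $\langle\cdot\rangle$ denoting the time average, the efficiencies are
\begin{equation}
\eta_t=|\langle B(L,t)\rangle|^2,\qquad
\eta_f=|\langle A(L,t)e^{i\delta t}\rangle|^2,
\end{equation}
and $\eta=\eta_t+\eta_f$. Unconverted probe light and all other sidebands count as loss.

Introduce the amplitude absorption lengths $\ell_1=2\tau_{21}/\kappa_{12}$ and $\ell_2=2\tau_{31}/\kappa_{13}$, and the norm $|v|_\ell^2=\ell_1|v_1|^2+\ell_2|v_2|^2$. Because $H$ is Hermitian, it drops out of the photon balance,
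\begin{equation}\label{balance}
\partial_z|E|^2+\partial_t|P|^2=-2P^\dagger\Gamma P=-2|\partial_zE|_\ell^2 .
\end{equation}
Lossless conversion with an FWM share $r\in[0,1]$ would give, up to constant phases, the output
\begin{equation}
m(\varphi)=\big(\sqrt r\,e^{-i\varphi},\ \sqrt{1-r}\big)^T,\qquad \varphi=\delta t .
\end{equation}
Both $n_0$ and $m(\varphi)$ lie on the unit sphere $\mathbb S$ of $\mathbb C\times\mathbb R$. Below, a bar denotes the average over the beat phase $\varphi$.

Our constructions use three facts. The first is a stability estimate. Suppose that a periodic pair $(\tilde E,\tilde P)$ has the correct input, solves Eq.~(\ref{MBa}), and solves Eq.~(\ref{MBb}) with an extra term $R$ on the right. The differences $e=\tilde E-E$ and $p=\tilde P-P$ obey Eq.~(\ref{balance}) with the extra term $2\,\mathrm{Re}\,p^\dagger R\le p^\dagger\Gamma p+R^\dagger\Gamma^{-1}R$. Averaging and integrating gives
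\begin{equation}\label{stable}
\langle|e(L)|^2\rangle+\int_0^L\!\langle p^\dagger\Gamma p\rangle dz\le\int_0^L\!\langle R^\dagger\Gamma^{-1}R\rangle dz .
\end{equation}

The second fact is algebraic. If $x\ne0$ and $x^\dagger y$ is real, then
\begin{equation}\label{M}
M(x,y)=\frac{yx^\dagger+xy^\dagger-(x^\dagger y)\,\mathbb I}{|x|^2}
\end{equation}
is Hermitian and traceless, and it maps $x$ to $y$. Its square is $(|y|^2/|x|^2)\mathbb I$, so it is invertible when $y\neq0$.

The third fact is that the pump can supply any traceless level shift through the ac Stark effect, by a standard averaging argument~\cite{Goldman}. Let $H=H_\perp+\Delta\sigma_z$, with $H_\perp$ off-diagonal and $\partial_t\Delta$ bounded. In any fixed unit of frequency, and for a large multiple $\nu$ of $\delta$, set
\begin{equation}
Q=\begin{pmatrix}0&k\\k^*&0\end{pmatrix},\qquad
k=\frac{\cos\nu t+i\Delta\sin\nu t}{\sqrt\nu}.
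\end{equation}
Then $-\frac i2[Q,\partial_tQ]=-\mathrm{Im}(k^*\partial_tk)\sigma_z=-\Delta\sigma_z+O(1/\nu)$. Hence $U=e^{-iQ}=\mathbb I+O(\nu^{-1/2})$ satisfies
\begin{equation}
UHU^\dagger+i(\partial_tU)U^\dagger=H_\perp+\partial_tQ+O(\nu^{-1/2}).
\end{equation}
Take $\tilde P=UP$ and obtain $\tilde E=E+O(\nu^{-1/2})$ from Eq.~(\ref{MBa}). This pair solves Eq.~(\ref{MBb}) for the purely off-diagonal control $H_\perp+\partial_tQ$, with $R=O(\nu^{-1/2})$. By Eq.~(\ref{stable}), every design with traceless $H$ can therefore be reproduced to any accuracy with $\Delta_2=\Delta_3=0$.

For the upper bounds we apply Eq.~(\ref{balance}) within a time window. This step is needed because the controls may vary much faster than the beat. For $b>0$ and $|\theta|\le\pi$, let
\begin{equation}
w(t)=e^{b\cos(\delta t-\theta)}/I_0(b),\qquad \mu=I_1(b)/I_0(b),
\end{equation}
where $I_j$ are modified Bessel functions. The average of $w$ over either $t$ or $\theta$ is one. Also $|\partial_tw|\le b\delta w$ and $\langle we^{i\delta t}\rangle=\mu e^{i\theta}$, with $\mu\to1$ as $b\to\infty$. Define a curve $a(z)=(a_1-ia_2,a_3)^T$ by
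\begin{gather}
a_1=\mathrm{Re}\langle wA\rangle,\qquad a_2=\langle w|A-a_1|^2\rangle^{1/2},\nonumber\\
a_3=\langle w|B|^2\rangle^{1/2}.
\end{gather}
It starts at $n_0$. A norm changes no faster than its vector, and $\langle w|\partial_zA-a_1'|^2\rangle=\langle w|\partial_zA|^2\rangle-a_1'^2$. Therefore
\begin{equation}\label{reduce}
|a|^2=\langle w|E|^2\rangle,\qquad |a'|_\ell^2\le D\equiv\langle w|\partial_zE|_\ell^2\rangle ,
\end{equation}
where a prime denotes $d/dz$. Multiplying Eq.~(\ref{balance}) by $w$ and integrating by parts in $t$ yields
\begin{equation}\label{window}
\big|(|a|^2)'+2D\big|\le2\epsilon D,\qquad
\epsilon=\frac{b\delta}{2\min(\tau_{21},\tau_{31})}.
\end{equation}

We first treat a medium of arbitrary length with slowly beating pumps. Consider absolutely continuous paths $n(s)\in\mathbb S$, $0\le s\le S$, with $n(0)=n_0$. Writing $\dot n=dn/ds$, define
\begin{equation}\label{V}
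V_L(\varphi)=\sup\Big\{e^{-S}\,\mathrm{Re}\,m^\dagger n(S):\int_0^S\!|\dot n-n|_\ell^2ds\le L\Big\},
\end{equation}
where $m=m(\varphi)$. Our first result is that, for every $L$ and $r$,
\begin{equation}\label{frontier}
\lim_{\delta\to0}\ \sup_H\Big[\sqrt{r\eta_f}+\sqrt{(1-r)\eta_t}\Big]=\overline{V_L}.
\end{equation}

To see the meaning of Eq.~(\ref{V}), put $E=e^{-s}n$ and $dz=|\dot n-n|_\ell^2ds$. Then
\begin{equation}\label{static}
(|E|^2)'=-2|E'|_\ell^2,
\end{equation}
which is the static form of Eq.~(\ref{balance}). It implies $|E'|\le|E|/\min\ell_j$, so shortening a path by a small length moves its end point only slightly. Thus $V_L$ is continuous in $L$, and smooth paths give the same supremum. By complex conjugation, $V_L$ is even in $\varphi$.

For the upper bound, take $\epsilon<1$. Equations~(\ref{reduce}) and (\ref{window}) give $(|a|^2)'\le-2(1-\epsilon)|a'|_\ell^2$. Hence $0<|a|\le1$, and we can write $a=e^{-s}n$ with $s$ nondecreasing. Wherever $s$ is stationary, so is $n$. We may thus use $s$ as the parameter, which gives $(1-\epsilon)|\dot n-n|_\ell^2ds\le dz$. It follows that at $z=L$
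\begin{equation}\label{slice}
\sqrt r\,(a_1\cos\theta+a_2|\sin\theta|)+\sqrt{1-r}\,a_3\le V_{L/(1-\epsilon)}(\theta).
\end{equation}
Choose the origin of time so that $\langle Ae^{i\delta t}\rangle\ge0$ at the exit. Since $|\mathrm{Im}\langle wA\rangle|\le a_2$ and $\langle w|e^{i\delta t}-e^{i\theta}|^2\rangle=2(1-\mu)$, the Cauchy--Schwarz inequality gives
\begin{equation}
\mathrm{Re}\langle wAe^{i\delta t}\rangle\le a_1\cos\theta+a_2|\sin\theta|+\sqrt{2(1-\mu)} ,
\end{equation}
and $|\langle wB\rangle|\le a_3$. Averaging over $\theta$ and using Eq.~(\ref{slice}), we find for every control
\begin{equation}
\sqrt{r\eta_f}+\sqrt{(1-r)\eta_t}\le\overline{V_{L/(1-\epsilon)}}+\sqrt{2(1-\mu)} .
\end{equation}
Letting $\delta\to0$ and then $b\to\infty$ proves one half of Eq.~(\ref{frontier}).

For the other half, divide the circle of phases into short arcs and choose one smooth, nearly optimal path for each arc. Form $E(z,\varphi)$ as above and set
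\begin{equation}\label{design}
P=-iG^{-1}E',\qquad H=M(P,\,GE+i\Gamma P).
\end{equation}
Here $P\ne0$ because $|\dot n-n|\ge1$, and Eq.~(\ref{static}) says precisely that $P^\dagger(GE+i\Gamma P)$ is real. Consequently $H$ is bounded and traceless, and $(\Gamma+iH)P=iGE$. If a path uses less than the length $L$, a strong constant pump makes the remaining atoms as transparent as desired.

Now smooth $H$ in $\varphi$. By dominated convergence, this changes the static output arbitrarily little in mean square. After the substitution $\varphi=\delta t$, the static solution for the smoothed control obeys Eqs.~(\ref{MB}) with $R=\delta\,\partial_\varphi P$. By Eq.~(\ref{stable}), the true output tends to the static one as $\delta\to0$. Finally, $\mathrm{Re}\langle m^\dagger E(L)\rangle\le\sqrt{r\eta_f}+\sqrt{(1-r)\eta_t}$. This proves Eq.~(\ref{frontier}), and the Stark construction shows that the pump alone is sufficient.

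Interleaving two designs on short alternating arcs produces any convex combination of their line amplitudes. Equation~(\ref{frontier}) therefore gives the supporting lines of a convex set. A pair $(\eta_t,\eta_f)$ can be matched or exceeded, to any accuracy as $\delta\to0$, if and only if $\sqrt{r\eta_f}+\sqrt{(1-r)\eta_t}\le\overline{V_L}$ for all $r\in[0,1]$.

When $\ell_1=\ell_2$, the best paths are great circles. A path through an angle $\vartheta$ needs the length $\ell_1(\vartheta^2/S+S)$. With the optical depth $\alpha=2L/\ell_1\ge2\pi$ and $\Theta=\arccos(\sqrt r\cos\varphi)$, this gives
\begin{equation}
V_L=\max_{0\le\vartheta\le\min(\Theta,\alpha/4)}e^{-(\alpha-\sqrt{\alpha^2-16\vartheta^2})/4}\cos(\Theta-\vartheta).
\end{equation}
At $r=0$ and $\alpha=100$ one finds $V_L^2=0.9094$, in agreement with the single-signal optimum of Ref.~\cite{Stefanatos}.

We next turn to a long medium, with $\delta$ fixed and not necessarily small. Measured in the norm $|\cdot|_\ell$, the sphere $\mathbb S$ is a spheroid with semiaxes $\sqrt{\ell_1},\sqrt{\ell_1},\sqrt{\ell_2}$. Let $\Lambda(\varphi)$ be the geodesic distance on it from $n_0$ to $m(\varphi)$. Our second result is that every family of controls with $\eta_f/\eta\to r$ satisfies
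\begin{equation}\label{law}
\liminf_{L\to\infty}L(1-\eta)\ge C(r)\equiv2\,\overline{\Lambda^2},
\end{equation}
and that some such family, using the pump alone, has $L(1-\eta)\to C(r)$.

To prove the inequality, we may assume that $1-\eta=O(1/L)$. The time average of Eq.~(\ref{balance}) and Parseval's identity give
\begin{equation}\label{loss}
2\int_0^L\!\langle|\partial_zE|_\ell^2\rangle dz=1-\langle|E(L)|^2\rangle\le1-\eta .
\end{equation}
Fix $b$. Because $w$ is bounded, Eqs.~(\ref{window}) and (\ref{loss}) show that $|a(z)|^2=1+O(1/L)$, uniformly in $z$ and $\theta$, whatever the value of $\epsilon$. Nearest-point projection onto the spheroid from such a thin layer stretches lengths by at most a factor $1+O(1/L)$. The light outside the two signal lines has mean square at most $1-\eta$. With the origin of time chosen as before, $a(L)$ therefore converges uniformly in $\theta$ to the point of $\mathbb S$ with
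\begin{equation}
a_1=\mu\sqrt r\cos\theta,\qquad a_2\ge0,\qquad a_3=\sqrt{1-r}.
\end{equation}
Let $\Lambda_\mu(\theta)$ be the geodesic distance of this point from $n_0$. Equation~(\ref{reduce}) and the Cauchy--Schwarz inequality give
\begin{equation}
L\int_0^L\!D\,dz\ge\Big(\int_0^L\!|a'|_\ell\,dz\Big)^2\ge\Lambda_\mu^2(\theta)-o(1).
\end{equation}
The average of $D$ over $\theta$ is the integrand in Eq.~(\ref{loss}), so $\liminf L(1-\eta)\ge2\overline{\Lambda_\mu^2}$. As $b\to\infty$, $\Lambda_\mu\to\Lambda$ uniformly, which proves Eq.~(\ref{law}).

To attain the bound, we need a smooth family of unit vectors $n(\zeta,\varphi)\in\mathbb C^2$, periodic in $\varphi$, that runs from $n_0$ at $\zeta=0$ to $m(\varphi)$ at $\zeta=1$. We require that $\partial_\zeta n\ne0$ and that the energy
\begin{equation}
\mathcal E(\varphi)=\int_0^1|\partial_\zeta n|_\ell^2\,d\zeta
\end{equation}
have a mean arbitrarily close to $\overline{\Lambda^2}$. On a short arc centered at $\varphi_j$, take the constant-speed shortest path to $m(\varphi_j)$ and multiply its first component by $e^{-i\zeta(\varphi-\varphi_j)}$. Its energy differs from $\Lambda^2(\varphi)$ by an amount of the order of the arc length.

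Since $\mathbb S$ is simply connected, the families on neighboring arcs can be joined by smooth homotopies with the correct end points. We compress these homotopies into narrow gaps between the arcs. Their energies stay bounded, so their contribution to $\overline{\mathcal E}$ is arbitrarily small. Lastly, $(\zeta,\varphi)$ has two dimensions while the unit sphere of $\mathbb C^2$ has three. By Sard's theorem, an arbitrarily small smooth perturbation with fixed end points removes all zeros of $\partial_\zeta n$.

Put $\zeta=z/L$, $\varphi=\delta t$ and $x=-iG^{-1}\partial_\zeta n$. The number $x^\dagger Gn$ is real because $|n|=1$. Hence $K=M(x,Gn)$ is smooth, traceless and invertible, and we choose $H=LK$. Define smooth periodic functions $E_1$ and $P_1$, independent of $L$, by the linear initial-value problem
\begin{gather}
\partial_\zeta E_1=iGP_1,\qquad E_1|_{\zeta=0}=0,\nonumber\\
P_1=K^{-1}\big[GE_1+i(\partial_t+\Gamma)x\big].
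\end{gather}
Substitution shows that
\begin{equation}
\tilde E=n+\frac{E_1}{L},\qquad \tilde P=\frac xL+\frac{P_1}{L^2}
\end{equation}
solve Eqs.~(\ref{MB}) with $R=(\partial_t+\Gamma)P_1/L^2$. The right side of Eq.~(\ref{stable}) is then $O(L^{-3})$.

The true output thus differs from $m(\delta t)$ by $O(1/L)$ in root mean square. Its FWM share is $r+O(1/L)$, and all other lines together carry $O(L^{-2})$. The absorbed fraction is $2\int_0^L\langle P^\dagger\Gamma P\rangle dz=2\overline{\mathcal E}/L+O(L^{-2})$. Therefore
\begin{equation}
1-\eta=2\overline{\mathcal E}/L+O(L^{-2}).
\end{equation}
We apply the Stark construction with a sufficiently large $\nu$ at each $L$, and let $\overline{\mathcal E}\to\overline{\Lambda^2}$ sufficiently slowly as $L\to\infty$. This completes the proof.

For $\ell_1=\ell_2$ the constant has a closed form. In this case $\Lambda^2=\ell_1\Theta^2$ with $\Theta=\pi/2-\arcsin(\sqrt r\cos\varphi)$. The identities
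\begin{equation*}
\arcsin^2y=\frac12\sum_{j\ge1}\frac{(2y)^{2j}}{j^2\binom{2j}{j}},\qquad
\overline{\cos^{2j}\varphi}=4^{-j}\binom{2j}{j}
\end{equation*}
give $\overline{\Theta^2}=\pi^2/4+\mathrm{Li}_2(r)/2$, where $\mathrm{Li}_2(r)=\sum_{j\ge1}r^j/j^2$. The least loss is thus
\begin{equation}\label{dilog}
1-\eta=\frac{\pi^2+2\,\mathrm{Li}_2(r)}{\alpha}+o(1/\alpha).
\end{equation}

The term $\pi^2/\alpha$ is the single-signal loss of Ref.~\cite{Stefanatos}, which we now see cannot be reduced in this medium by time-dependent control. The dilogarithm is the additional price of a spectrally distinct FWM signal. It arises because photons must be accounted for at each phase of the beat, and it is missed by the time-averaged balance ($b=0$). At $r=1$ the device is a frequency shifter of the serrodyne type~\cite{Cumming}, with least loss $4\pi^2/(3\alpha)$. For an even split the coefficient is $7\pi^2/6-\ln^22\approx11.03$. By comparison, converting fully to TWM and then partly to FWM requires a path through an angle of at least $3\pi/4$, with coefficient at least $9\pi^2/4\approx22.2$. Running the two processes together halves the loss.

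For $\ell_2\ge\ell_1$, put $\sigma=\sqrt{1-r}$ and $h=(\ell_2-\ell_1)\sigma^2$. The quantity $\Lambda^2$ is the least energy of a path, and $|v|_\ell^2=\ell_1|v|^2+(\ell_2-\ell_1)|v_2|^2$. Minimizing the two terms separately gives $\Lambda^2\ge\ell_1\Theta^2+h$. In the other direction, the explicit path
\begin{equation}\label{path}
n=\big(\sqrt{1-\sigma^2\zeta^2}\,e^{-i\varphi\zeta},\ \sigma\zeta\big)^T,\qquad|\varphi|\le\pi,
\end{equation}
has, for $0<r<1$, the energy
\begin{equation}
\mathcal E=h+\ell_1\big[\sigma\,\mathrm{artanh}\,\sigma+\varphi^2(1-\sigma^2/3)\big].
\end{equation}
Consequently
\begin{equation}\label{sandwich}
2h+\ell_1\big[\pi^2/2+\mathrm{Li}_2(r)\big]\le C(r)\le2\overline{\mathcal E}.
\end{equation}

The same path gives a design of finite length. Set $\zeta=s/S$ in Eq.~(\ref{path}). The integral in Eq.~(\ref{V}) becomes $\mathcal E/S-h+qS$, with $q=\ell_1+h/3$. Let $S(\varphi)$ be the smaller value for which this equals $L$, and obtain the control from Eq.~(\ref{design}). The static output is $e^{-S(\varphi)}m(\varphi)$. As $\delta\to0$, the FWM share is therefore $r$, and Jensen's inequality gives
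\begin{equation}\label{achieve}
\eta=\Big(\overline{e^{-S}}\Big)^2\ge\exp\!\Bigg[\frac{-4\overline{\mathcal E}}{L+h+\sqrt{(L+h)^2-4q\mathcal E(\pi)}}\Bigg]
\end{equation}
whenever the square root is real.

A simple ceiling, valid for every $\delta$ and every control, shows how little room is left. Let $y=|\langle A(L)\rangle|$ and $r=\eta_f/\eta$. Applying the Cauchy--Schwarz inequality in $z$ to Eq.~(\ref{loss}) gives
\begin{equation*}
1-y^2-\eta\ge\frac2L\big[\ell_1(1-y)^2+(\ell_1+h)\eta\big].
\end{equation*}
Optimizing over $y$, we obtain
\begin{equation}\label{ceiling}
\eta\le\frac{L^2}{(L+2\ell_1)(L+2\ell_1+2h)} .
\end{equation}

\begin{table}[b]
\caption{Efficiencies in percent for the atomic parameters of Ref.~\cite{Liang} and $r=9/17$. The three middle columns are lower bounds from Eq.~(\ref{achieve}) for $\delta\to0$, rounded down. The last column is Eq.~(\ref{ceiling}), rounded up.}
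\label{tab}
\begin{ruledtabular}
\begin{tabular}{ccccc}
$\kappa_{12}L/\gamma_{13}$&$\eta_t$&$\eta_f$&$\eta$&Ceiling\\
\hline
2&40.0&45.0&85.0&86.2\\
4.6&43.7&49.2&92.9&93.6\\
10&45.4&51.1&96.6&97.0\\
40&46.6&52.4&99.1&99.3\\
\end{tabular}
\end{ruledtabular}
\end{table}

Reference~\cite{Liang} uses the relaxation rates $\gamma_{12}=0.01\gamma_{13}$ and $\gamma_{23}=0.005\gamma_{13}$, negligible dephasing, and $\kappa_{13}=3.3\kappa_{12}$. Here $2\tau_{21}=\gamma_{12}$ and $2\tau_{31}=\gamma_{13}+\gamma_{23}$. In units of $\gamma_{13}/\kappa_{12}$, the absorption lengths are $\ell_1=0.01$ and $\ell_2=0.30455$. The reported efficiencies correspond to $r=9/17$, for which $h=0.13861$, $q=0.05620$, $\overline{\mathcal E}=0.17211$ and $\mathcal E(\pi)=0.22759$. Equation~(\ref{sandwich}) then places $C$ between $0.332$ and $0.345$.

Table~\ref{tab} evaluates Eqs.~(\ref{achieve}) and (\ref{ceiling}). For a reference length, note that the strong-control equations of Ref.~\cite{Liang} couple the probe to the two signals with strengths $0.227$ and $0.254$ per unit length. From their root sum of squares, $0.341$, we estimate that a quarter period of the exchange takes $L\approx4.6$. At this length our design gives 92.9\%, less than half the previous loss, while no control with the same share can exceed 93.6\%. The earlier values of 40\% and 45\% are already reached at $L=2$, now with spectrally distinct signals and with all sidebands counted.

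In conclusion, we have found the efficiency limit of coexisting forward TWM and FWM in a cyclic three-level medium. Equation~(\ref{frontier}) gives the exact trade-off at every length for slowly beating pumps, and Eq.~(\ref{law}) gives the exact leading loss of a long medium at any beat frequency. These results assume a weak probe and the rotating-wave three-level model, with no restriction on pump strength or bandwidth. The long-medium designs need Rabi frequencies that grow with $L$, so the level spacings of a real circuit will limit how closely they can be followed. The exact optimum when both $L$ and $\delta$ are finite remains open, as does the corresponding problem with counterpropagating signals.

\end{document}
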